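# Subcritical claw-free graphs: line graphs and a condensation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the typical structure of claw-free graphs with $n$ vertices and $m$ edges for $n\ll m\le\gamma\binom n2$, where $\gamma<\gamma^*=(5-\sqrt5)/4$ is fixed. There is a sharp threshold at $m^*=n\sqrt{2\log_\varphi n}$, where $\varphi$ is the golden ratio. Below it, almost every such graph is the line graph of a multigraph. Above it, the surplus edges form a single co-bipartite component and the rest is a line graph. We also determine the logarithm of the number of claw-free graphs to within $O(n)$ for every $m\le\gamma^*n^2/2$. This sharpens and extends theorems of Perkins and van der Poel and answers one of their questions.

## 1. Introduction

Graphs are labelled and logarithms are natural. Let $\mathcal C(n,m)$ be the set of graphs on $[n]$ with $m$ edges and no induced $K_{1,3}$ (claw). A graph is *co-bipartite* if its vertex set is a union of two cliques. Throughout, **line graph** means the line graph of a loopless multigraph, called a *root*. Put
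$$\varphi=\frac{1+\sqrt5}{2},\qquad \gamma^*=\frac{5-\sqrt5}{4},\qquad p^*=\frac{3-\sqrt5}{2},\qquad \sigma(m)=\sqrt{2m/\gamma^*}.$$

### Previous results

For fixed $\gamma\in(0,1)$ and $m\sim\gamma\binom n2$, Perkins and van der Poel [1] proved the following.

- If $\gamma>\gamma^*$, almost every graph in $\mathcal C(n,m)$ is co-bipartite.
- If $\gamma<\gamma^*$, then $\log|\mathcal C(n,m)|=m\log\varphi+o(n^2)$. Almost every graph is a disjoint union $G_1\sqcup G_2$, where $G_1$ is co-bipartite on $(1+o(1))\sigma(m)$ vertices and $\Omega(n)\le e(G_2)\le o(n^2)$.

They also showed that, for fixed $p\le p^*$, the random graph $G(n,p)$ conditioned to be claw-free typically has $o(n^2)$ edges. They proposed studying $G_2$, and asked for the asymptotics of $\log|\mathcal C(n,cn)|$ [1, Question 1.7].

Van der Poel [2] has since extended these theorems to all induced stars. For claws, his statements give the same error term and the same bounds on $G_2$.

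In the sparse range, cubic claw-free graphs were counted in [3]. Line graphs with no prescribed number of edges were counted in [4]. The scale $\sqrt{\log n}$ found below also occurs for $G(n,p)$ conditioned to be a disjoint union of cliques [5].

### New results

Let
$$k^*=\sqrt{\frac{2\log n}{\log\varphi}},\qquad m^*=nk^*.$$

**Theorem 1 (structure).** Fix $\gamma<\gamma^*$ and $\varepsilon>0$. Suppose $m/n\to\infty$ and $m\le\gamma\binom n2$. Almost every $G\in\mathcal C(n,m)$ has the form $G_1\sqcup G_2$, where $G_2$ is a line graph, and $G_1$ either has no vertices or is connected, co-bipartite and not a line graph. Moreover:

(a) If $m\le(1-\varepsilon)m^*$, almost every $G$ is a line graph.

(b) If $m\ge(1+\varepsilon)m^*$, almost every $G$ satisfies
$$v(G_1)\sim\sigma(m-m^*),\qquad e(G_2)\sim k^*\,(n-\sigma(m)).$$

Let $f:[0,\infty)\to\mathbb R$ satisfy $f(j)=2j/(j+1)$ at integers and be linear between consecutive integers.

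**Theorem 2 (enumeration).** Uniformly for $0\le m\le m^*$,
$$\log|\mathcal C(n,m)|=f(m/n)\,n\log n-2n\log(1+m/n)+O(n).$$
Uniformly for $m^*\le m\le\gamma^*n^2/2$,
$$\log|\mathcal C(n,m)|=m\log\varphi+(n-\sigma(m))\Big(2\log n-\sqrt{8\log\varphi\,\log n}-\log\log n\Big)+O(n).$$

In particular $\log|\mathcal C(n,\lfloor cn\rfloor)|=f(c)\,n\log n+O_c(n)$, which answers the question in [1]. The value $f(3/2)=7/6$ agrees with the exponent for cubic graphs in [3].

**Theorem 3 (the binomial model).** Let $n^{-o(1)}\le p\le p^*$ and $\beta=\log\frac{1-p}{p}$. Conditioned to be claw-free, $G(n,p)$ is with high probability a line graph with $(1+o(1))n\sqrt{2\log n/\beta}$ edges. For fixed $p\in(0,p^*]$,
$$\log\mathbb P\big(G(n,p)\text{ is claw-free}\big)=\binom n2\log(1-p)+n\Big(2\log n-\sqrt{8\beta\log n}-\log\log n\Big)+O_p(n).$$

We make no structural claim for $m=O(n)$ or $m\sim\gamma^*\binom n2$, and we do not treat larger stars.

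### Method

Sections 2 and 3 reduce every claw-free graph to a line graph and some co-bipartite components, by deleting vertices that can be restored in few ways. Section 4 shows that vertices and edges can be added to a line graph in many more ways. Section 5 compares the two counts.

Counting by vertex deletion goes back to Kleitman and Rothschild [7]. We also use an entropy increment as in Tao [8], and switchings in the style of McKay [9]. The comparison of $R_v$ with $B_v$ in Lemma 5 is a local analogue of the red–blue inequality of [1]. No result of [1] or [2] is assumed. Apart from textbook facts, we use only the following theorem. A triangle is *odd* if some vertex has an odd number of neighbours in it.

**Theorem (van Rooij–Wilf [6]).** A claw-free graph is the line graph of a simple graph if and only if any two odd triangles sharing an edge span a $K_4$.

We write $N[v]=N(v)\cup\{v\}$. We repeatedly use that, in a claw-free graph,
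$$N(v)\setminus N[y]\text{ is a clique for every }y\in N(v).\tag{1}$$

## 2. Two structural lemmas

**Lemma 4.** If a claw-free graph is not a line graph, it has a nonempty set $T$ of at most 7 vertices such that every independent subset of $N(T)\setminus T$ has size at most $|T|-1$.

*Proof.* Take a minimal induced subgraph that is not a line graph. No two of its vertices have the same closed neighbourhood, since duplicating a vertex corresponds to adding a parallel edge to a root. By van Rooij–Wilf it contains odd triangles $abc$ and $abd$ with $c\not\sim d$.

Let $T_0=\{a,b,c,d\}$. Form $T$ by adding a witness to the oddness of each triangle, and a vertex in exactly one of $N[a],N[b]$. Each added vertex lies outside $T_0$ and has a neighbour in $T_0$.

Suppose $I\subseteq N(T)\setminus T$ is independent and $|I|\ge|T|$. Let $I_0=I\cap N(T_0)$. Every vertex of $I_0$ is adjacent to $c$ or $d$, so $|I_0|\le4$. By (1), each $w\in T\setminus T_0$ has at most one neighbour in $I\setminus I_0$. Equality must therefore hold in all these bounds.

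Thus $c$ and $d$ have disjoint pairs of neighbours $\{c_1,c_2\}$ and $\{d_1,d_2\}$ in $I_0$. By claw-freeness, each of $a,b$ has exactly one neighbour in each pair, and $a,b$ have a common neighbour in $I_0$.

Let $w\in T\setminus T_0$. It has a neighbour in $I\setminus I_0$, so it has at most one in $I_0$. Whenever $w\sim v\in T_0$, it is adjacent to one of the two neighbours of $v$ in $I_0$. Hence $w$ has a unique neighbour $i\in I_0$, and $N(w)\cap T_0\subseteq N(i)\cap T_0$.

These two sets are in fact equal. The second is a clique. Suppose two of its members $v,v'$ have different pairs of neighbours in $I_0$, and $w\sim v$. Then $w\sim v'$, as otherwise $w$, $v'$ and the other $I_0$-neighbour of $v$ are the leaves of a claw. The clique contains $c$ or $d$, whose pair differs from all the others, so equality follows.

If $a$ and $b$ have the same pair, no $w\in T\setminus T_0$ distinguishes them, a contradiction. Otherwise, by symmetry, their pairs are $\{c_1,d_1\}$ and $\{c_1,d_2\}$. Then every $i\in I_0$, and hence every $w\in T\setminus T_0$, has an even number of neighbours in $abd$. This is again a contradiction. ∎

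Let $H$ be the binary entropy function. For a vertex $v$ and a set $Y\not\ni v$, the sets $N[y]$ with $y\in Y$ cut $V\setminus\{v\}$ into *atoms*, the cells of their Venn diagram. Put
$$\operatorname{Ent}(v\mid Y)=\sum_{\text{atoms }A}|A|\,H\!\left(\frac{|N(v)\cap A|}{|A|}\right).$$
By concavity, enlarging $Y$ does not increase this quantity. Call $v$ *$(\delta,\Delta)$-compressible* if some $Y\not\ni v$ satisfies
$$|Y|\le1/\delta,\qquad N(v)\subseteq\bigcup_{y\in Y}N[y],\qquad \operatorname{Ent}(v\mid Y)\le d(v)\log\varphi-\delta\Delta.$$

**Lemma 5.** There is $\delta\in(0,1/100)$ with the following property. Let $\Delta\ge1/\delta$, let $G$ be claw-free with maximum degree at most $\Delta$, and let $d(w)\ge\Delta/4$. Then the component of $w$ is co-bipartite, or some vertex within distance $1/\delta$ of $w$ is $(\delta,\Delta)$-compressible.

*Proof.* Otherwise take a sequence of counterexamples with $\delta\to0$. All limits and assertions are taken along a fixed non-principal ultrafilter. A "vertex" or "set" means a sequence of vertices or sets. An estimate proved for all vertices is then uniform, because it applies to the worst one. We consider only vertices at distance $o(1/\delta)$ from $w$, and none of these is compressible.

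For sets of size $O(\Delta)$ put $\mu(X)=\lim|X|/\Delta$, and write $X\approx X'$ if $\mu(X\triangle X')=0$. A vertex $v$ is *full* to $X$ if $\mu(X\setminus N(v))=0$. A *quasi-clique* is a set spanning $o(\Delta^2)$ non-edges.

By Markov's inequality, $X\times X'$ contains $o(\Delta^2)$ non-adjacent pairs if and only if all vertices of $X$ outside a null set are full to $X'$. The latter condition is therefore symmetric in $X$ and $X'$.

**Step 1: regularising a neighbourhood.** Fix $v$. A *test set* for $v$ is a Boolean combination of boundedly many sets $N[y]$ with $y\ne v$. We construct disjoint sets $B_v,R_v\subseteq V\setminus\{v\}$, with union $S_v$, such that:

- **(P1)** $v$ is full to $B_v$, and $\mu(N(v)\setminus S_v)=0$.
- **(P2)** If $X$ is a test set and $\mu(X\cap R_v)>0$, then both $X\cap R_v\cap N(v)$ and $(X\cap R_v)\setminus N(v)$ have positive measure. The same holds if $X$ can be approximated arbitrarily well in measure by test sets.
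- **(P3)** $\mu(R_v)\ge\mu(B_v)$.

Let $Y_0$ be a maximal independent subset of $N(v)$, so $|Y_0|\le2$. Choose $Y\supseteq Y_0$ to minimise $\operatorname{Ent}(v\mid Y)+\sqrt\delta\,\Delta|Y|$. Then $|Y|\le2+2/\sqrt\delta\le1/\delta$. Let $p(x)$ be the density of $N(v)$ in the atom containing $x$. It is supported on at most $2\Delta$ vertices.

Adding boundedly many vertices to $Y$ lowers the entropy by $o(\Delta)$. Since $H''\le-4$, the refined density $p'$ satisfies $\sum_x(p'(x)-p(x))^2=o(\Delta)$. By Cauchy–Schwarz,
$$|N(v)\cap Z|=\sum_{x\in Z}p(x)+o(\Delta)\tag{2}$$
whenever $Z$ is a test set intersected with a union of atoms. This identity passes to approximable sets.

Put $B_v=\{p\ge1-\tau\}$ and $R_v=\{\tau<p<1-\tau\}$, where $\tau\to0$ so slowly that
$$\mu(R_v)=\lim_{\epsilon\downarrow0}\mu\{\epsilon<p<1-\epsilon\}.$$
Then (P1) is immediate and (P2) follows from (2).

The function $\chi(p)=H(p)-p\log\varphi$ satisfies $\chi(0)=0$, $\chi(1)=-\log\varphi$ and $\max\chi=\log(1+1/\varphi)=\log\varphi$. Since $v$ is not compressible, $\sum_x\chi(p(x))\ge-\delta\Delta$. This gives (P3).

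**Step 2: either $R_v$ is a quasi-clique, or $S_v$ is a union of two quasi-cliques.** For a test set $X$, consider the following pairs $Z'\subseteq Z$:

- $Z=X\cap S_v$ or $Z=X\cap R_v$, with $Z'=Z\cap N(v)$;
- $Z=X\cap R_v$, with $Z'=Z\setminus N(v)$.

By (P1) and (P2), any $y\ne v$ that is full to $Z'$ is full to $Z$. Suppose $Z'$ is a quasi-clique. Then almost all of $Z'$ is full to $Z$. So almost all of $Z$ is full to $Z'$, and hence to $Z$. Thus $Z$ is a quasi-clique.

With (1), this shows that for every $y\in N(v)$,
$$S_v\setminus N[y]\quad\text{and}\quad R_v\cap N[y]\quad\text{are quasi-cliques.}\tag{3}$$

If $R_v$ is not a quasi-clique, then $R_v\cap N(v)$ spans $\Omega(\Delta^2)$ non-edges. By (3), each $y\in N(v)$ is adjacent to both ends of only $o(\Delta^2)$ of them. By averaging, one such non-edge $xx'$ has $\mu(N(v)\cap N[x]\cap N[x'])=0$. Then $S_v\cap N[x]\cap N[x']$ is null by (P1) and (P2). So $S_v\approx(S_v\setminus N[x])\cup(S_v\setminus N[x'])$, and (3) completes the step.

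**Step 3: maximum quasi-cliques.** Let $\kappa\le1$ be the supremum of the measures of quasi-cliques. It is attained, by diagonalisation. It is positive by (3), because $\mu(R_w)\ge1/8$. Call a quasi-clique of measure $\kappa$ *maximum*, and let $K$ be one.

No set $Z$ of positive measure, disjoint from $K$, consists of vertices full to $K$. Indeed, after removing a null set we would have $Z\subseteq N(y)$ for some $y\in K$. By (1), either $Z$ is a quasi-clique or it contains a clique of positive measure. In both cases $K$ could be enlarged.

By diagonalisation, it follows that
$$Z_\epsilon=\{x\notin K:|N(x)\cap K|>(1-\epsilon)|K|\}$$
has measure tending to $0$ as $\epsilon\downarrow0$.

Given $v$, sample $y_0,\dots,y_q$ independently from a conull subset of $K\setminus\{v\}$ whose vertices are full to $K$. The set $\bigcap_iN[y_i]$ contains almost all of $K$. Its expected size outside $K\cup Z_\epsilon$ is at most $(\Delta+1)(1-\epsilon/2)^q$. So $K$ is approximable by test sets for every $v$.

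Call $v$ *good* if it is full to some maximum $K$. In that case (P1) and (P2) give $\mu(K\setminus B_v)=0$, so $\kappa\le\mu(B_v)\le\mu(R_v)$. Either alternative of Step 2 now forces $\mu(B_v)=\mu(R_v)=\kappa$. Hence $B_v\approx K$.

In particular, two maximum quasi-cliques with non-null intersection are equivalent, since some vertex is full to both. In the second alternative of Step 2, the two quasi-cliques are maximum and have null intersection. One is then equivalent to $K$, and the other to $R_v$.

We conclude that for every good $v$, the sets $B_v$ and $R_v$ are maximum quasi-cliques, and $N(v)$ meets every other maximum quasi-clique in a null set.

**Step 4: the exact structure.** We first show:
$$\text{if $x$ is good and $z\sim x$, then $z$ is full to $B_x$ or to $R_x$.}\tag{4}$$
Suppose not, and choose $x'\in(B_x\cap N(x))\setminus N[z]$ full to $B_x$. The set $R_x\setminus N[z]$ has positive measure. The vertex $x'$ is not full to it: either $R_{x'}\approx R_x$ and (P2) applies, or $N(x')\cap R_x$ is null. By (P2), $x$ has a neighbour $y\notin N[z]\cup N[x']$. Then $z,x',y$ are the leaves of a claw at $x$. This proves (4).

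So every neighbour $z$ of a good $x$ is good. We claim that $\{B_z,R_z\}=\{B_x,R_x\}$ up to equivalence.

If $B_z\approx R_x$, this follows from (4) with $x$ and $z$ exchanged. Otherwise $B_z\approx B_x$. Choose distinct $y\in N(x)$ full to $R_x$ and $y'\in N(z)$ full to $R_z$. By the previous case, $R_y\approx R_{y'}\approx B_x$. By (P2), $y$ and $y'$ have a common neighbour $x''$ that is full to $B_x$. Applying (4) to $x''$ gives $R_x\approx R_{x''}\approx R_z$.

Fix a good $x$ and put $K=B_x$, $K'=R_x$. Every vertex within distance 4 of $x$ is good, with pair $\{K,K'\}$. Suppose two distinct such vertices $z,z'$ are non-adjacent and both full to $K$. By (P2), there is $y\in N(z)\cap N(z')$ full to $K'$, and $K'\setminus(N[z]\cup N[z'])$ has positive measure. This gives a claw at $y$. The same argument applies with $K$ and $K'$ exchanged.

Split the ball of radius 4 about $x$ according to whether $|K\setminus N(z)|<|K'\setminus N(z)|$. We have shown that both parts are cliques. A co-bipartite graph has no induced path on five vertices, so this ball is the whole component of $x$. That component contains $w$, a contradiction. ∎

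## 3. Reduction to a line graph and one block

From now on $n$ is large. Let $L(s,h)$ be the number of line graphs on $[s]$ with $h$ edges, and put $\ell(s,h)=L(s,h)/s!$. There are at most $(2s)^{2s}$ line graphs on $[s]$.

For a graph with $u$ vertices and $g$ edges, put $P=\lfloor u^2/4\rfloor$ and $M=\binom u2-g$. Since $1-1/\varphi=\varphi^{-2}$,
$$\binom PM=\varphi^{2P-M}\,\mathbb P\big(\operatorname{Bin}(P,1/\varphi)=M\big).\tag{5}$$
Here $2P-M=g+\lfloor u/2\rfloor$ and $M-P/\varphi=\frac{\gamma^*}2(u^2-\sigma(g)^2)+O(u)$.

By Hoeffding's inequality, the number of co-bipartite graphs on $[u]$ with $g$ edges is at most
$$2^u\binom PM\le\varphi^g\exp\!\Big(O(u)-\frac{2(M-P/\varphi)^2}{P}\Big)\le\varphi^g\exp\!\Big(O(u)-\Omega\big((u-\sigma(g))^2\big)\Big).\tag{6}$$

Call $(u,g)$ *admissible* if $u\ge(\log n)/800$ and $P/2\le M\le3P/4$. A *block* is a connected co-bipartite graph that has admissible parameters and is not a line graph. Let $u!\,b(u,g)$ be the number of blocks on $[u]$ with $g$ edges, and set $b(0,0)=1$.

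By (6), $b(u,g)\le\varphi^g$. For admissible parameters,
$$u^{-O(1)}\,2^u\binom PM\le u!\,b(u,g)\le2^u\binom PM.\tag{7}$$
For the lower bound, choose a balanced bipartition and $M$ non-edges across it. Almost always these form a connected spanning bipartite graph, which determines the bipartition. The number of line graphs is negligible in comparison.

**Lemma 6 (merging blocks).** Let $(u_1,g_1)$ and $(u_2,g_2)$ be admissible, with $u_2\le u_1\le n$. For some integer $0\le w\le4u_2/5$,
$$b(u_1,g_1)\,b(u_2,g_2)\le n^{O(1)}e^{O(u_2)}\,b(u_1+w,\,g_1+g_2).$$

*Proof.* Let $P,M$ correspond to $(u_1,g_1)$. For $0\le w\le u_1$ put
$$P'=\Big\lfloor\frac{(u_1+w)^2}4\Big\rfloor-P,\qquad M'=\lfloor P'/\varphi\rfloor,\qquad g'=\binom{u_1+w}2-\binom{u_1}2-M'.$$
Vandermonde's identity and (5) give
$$\binom{P+P'}{M+M'}\ge\binom PM\binom{P'}{M'}\ge n^{-O(1)}\varphi^{g'}\binom PM.$$

As $w$ increases, $g'$ increases from $0$ in steps between $2u_1/3$ and $2u_1$. If $M\ge P/\varphi$, take the largest $w$ with $g'\le g_2$. Otherwise take the smallest $w$ with $g'\ge g_2$. Then
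$$w\le1+\frac{3u_2^2}{4u_1}\le\frac{4u_2}5,\qquad d:=g_2-g'=O(u_1).$$

Now change the lower index from $M+M'$ to $M+M'-d$ in unit steps. In the first case $d\ge0$, and each step multiplies the binomial coefficient by at least $\varphi(1-O(1/u_1))$. In the second case $d\le0$, and each step multiplies it by at least $\varphi^{-1}(1-O(1/u_1))$. The total factor is $\Omega(\varphi^d)$. In both cases the ratio of the lower index to the upper index stays in $[1/2,3/4]$.

By (7),
$$(u_1+w)!\,b(u_1+w,g_1+g_2)\ge n^{-O(1)}\varphi^{g_2}\,u_1!\,b(u_1,g_1).$$
Finally, $b(u_2,g_2)\le e^{O(u_2)}\varphi^{g_2}/u_2!$ by (6), and
$$\frac{(u_1+w)!}{u_1!}\le(2u_1)^{1+u_2^2/u_1}\le2n(3u_2)^{u_2}\le n\,e^{O(u_2)}u_2!.$$
Combining these bounds proves the lemma. ∎

Let $\mathcal S(n,m)$ consist of the graphs in $\mathcal C(n,m)$ that are a disjoint union of a line graph and at most one block.

**Proposition 7.** There are constants $c\in(0,1/2)$ and $\psi\in(1,\varphi)$ with the following property. For nonnegative integers with $t+u+s=n$ and $r+g+h=m$, put
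$$T=n!\;n^{(1-c)t}\,\psi^r\,b(u,g)\,\ell(s,h).$$
Then
$$|\mathcal S(n,m)|=\sum_{t=r=0}T,\qquad |\mathcal C(n,m)\setminus\mathcal S(n,m)|\le\sum_{t\ge1}T.$$

*Proof.* The identity holds because the block, if present, is the only component that is not a line graph.

For the inequality, take $\delta$ from Lemma 5 and set $\psi=\varphi e^{-\delta/3}$ and $J=\lceil800/\delta\rceil$. Starting from a claw-free graph, delete vertices in rounds until a line graph remains. Let $\Delta$ be the maximum degree at the start of a round.

We bound the number of ways to undo each round, given the labels of the deleted vertices in order. A way that restores $r'$ edges is given *weight* $\psi^{-r'}$.

*Rounds with $\Delta\le(\log n)/200$.* Delete a set of $i\le7$ vertices given by Lemma 4. A maximal independent subset of its outside neighbourhood has at most $i-1$ vertices and dominates that neighbourhood. The total weight of the ways to undo the round is therefore at most
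$$(n+1)^{i-1}\,2^{21+42(\Delta+1)}\le n^{i-1/2}.$$

*Rounds with $\Delta>(\log n)/200$.* Consider the neighbourhood of a vertex of degree $\Delta$. Any two non-adjacent vertices in it dominate it. So its vertices of degree below $\Delta/3$ form a clique, and there are at most $\Delta/3+1$ of them. By Ramsey's theorem, the others contain a clique $Z$ of size $J+1$.

Repeat the following at most $J$ times:

- If the component containing the remaining vertices of $Z$ is co-bipartite, delete it and end the round.
- Otherwise delete a $(\delta,\Delta)$-compressible vertex within distance $1/\delta$ of those vertices.

Lemma 5 supplies such a vertex, because the remaining vertices of $Z$ have degree at least $\Delta/4$.

Suppose $i\ge1$ vertices are deleted individually, and fix $z\in Z$ not among them. Consider restoring one of them, $v$, to the graph left after its deletion. It has a neighbour $y_1$ within distance $1/\delta$ of $z$. By (1), $N(v)\subseteq N[y_1]\cup N[y_2]$ for some $y_2$.

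Add $y_1,y_2$ to the set $Y$ witnessing compressibility, and discard the members of $Y$ at distance more than 2 from $\{y_1,y_2\}$. This does not increase the entropy. Given $z$, there are at most $n\Delta^{O(1)}$ choices for the resulting $Y$ and the numbers $|N(v)\cap A|$. There are then at most
$$e^{\operatorname{Ent}(v\mid Y)}\le\psi^{d(v)}e^{-2\delta\Delta/3}$$
choices for $N(v)$. So restoring $v$ has total weight at most $ne^{-\delta\Delta/2}$.

If $i=J$, there are at most $n\le e^{\delta\Delta i/4}$ choices for $z$. If $i<J$, then $z$ lies in the deleted component, and there are at most $2\Delta+2\le e^{\delta\Delta/4}$ choices. The individual deletions can therefore be undone with total weight at most
$$\sum_{\Delta>(\log n)/200}\big(ne^{-\delta\Delta/4}\big)^i\le n^{(1-\delta/1000)i}.$$

A deleted component has $u\ge(\log n)/800$ vertices and $g\ge u^2/5$ edges. If it is not a block, then it is a line graph or $|M/P-1/\varphi|\ge1/10$. By (6) and the bound $(2u)^{2u}$, there are at most $\psi^g$ such components with $g$ edges. Their total weight is at most $u^2$.

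*Summing.* Call a deleted vertex *exceptional* unless it lies in a deleted block. Suppose there are $t$ exceptional vertices, meeting $r$ edges, and $j$ blocks with parameters $(u_i,g_i)$. Let the final line graph have $s$ vertices and $h$ edges.

The labels can be distributed in $n!/(s!\prod u_i!)$ ways, and the pattern of rounds has $e^{O(t+j)}$ possibilities. So, for constants $c\in(0,1/4)$ and $C$, the number of graphs with these parameters is at most
$$n!\;n^{(1-2c)t}\,\psi^r\,C^j\,\ell(s,h)\prod_{i=1}^jb(u_i,g_i).\tag{8}$$
Every graph outside $\mathcal S(n,m)$ has $t\ge1$ or $j\ge2$.

If $j\ge2$, merge the first two blocks by Lemma 6 and increase $t$ by the number $q$ of freed vertices. Here $q\ge\min(u_1,u_2)/5=\Omega(\log n)$. The merge costs a factor $n^{O(1)}e^{O(q)}=n^{o(q)}$, and each new parameter list has $n^{O(1)}$ preimages. Increasing $t$ multiplies (8) by at least $n^{q/2}$.

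Hence the sum of (8) over lists with $j\ge2$ blocks is at most $1/n$ times the sum over lists with $j-1$ blocks and $t\ge1$. Iterating reduces everything to $j\le1$ and $t\ge1$. The remaining constant factor is absorbed by $n^{ct}$. ∎

## 4. Counting sparse graphs

The function $f$ is concave, and
$$0\le\frac{2x}{1+x}-f(x)=O\big((1+x)^{-3}\big).\tag{9}$$

**Lemma 8.** $\log|\mathcal C(s,h)|\le f(h/s)\,s\log s+O(s+h)$.

*Proof.* Order the vertices, and let $N^-(v)$ be the set of neighbours preceding $v$. Put $a(v)=0$ if $N^-(v)$ is empty. Put $a(v)=1$ if its first vertex $x$ satisfies $N^-(v)\subseteq N[x]$. Otherwise put $a(v)=2$.

Write $d=d(v)$, $d_1=\lfloor d/2\rfloor$ and $d_2=\lceil d/2\rceil$. In a uniformly random order, conditioning on the first vertex of $N[v]$ gives
$$\mathbb E[2-a(v)]=\frac1{d+1}\Big(2+\sum_{x\in N(v)}\frac1{1+|N(v)\setminus N[x]|}\Big).$$
The complement of the graph on $N(v)$ is triangle-free. By Mantel's theorem, the integers $|N(v)\setminus N[x]|$ sum to at most $2d_1d_2$. By convexity, the right side is at least
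$$\frac1{d+1}\Big(2+\frac{d_1}{d_2+1}+\frac{d_2}{d_1+1}\Big)=\frac1{d_1+1}+\frac1{d_2+1}=2-f(d/2).$$
Thus $\mathbb E\sum_va(v)\le sf(h/s)$. By Markov's inequality and symmetry, at least a fraction $1/(2s+1)$ of $\mathcal C(s,h)$ satisfies $\sum_va(v)\le sf(h/s)+1$ in the natural order.

We encode these graphs, measuring length in natural units. First record the degree sequence, at cost $O(s+h)$. Then record $a(v)$ and $N^-(v)$ for each $v$ in order, as follows. Put
$$\omega(v)=1+d(v)+\sum_{y\in N(v)}\frac{d(y)}{d(v)}.$$
Let $y_1$ have minimum degree in $N^-(v)$, and put $Q_1=N^-(v)\cap N[y_1]$ and $Q_2=N^-(v)\setminus Q_1$. If $Q_2$ is nonempty, let $y_2$ have minimum degree in it.

By (1), $Q_i\subseteq N[y_i]$. Given $y_i$, recording $|Q_i|$ and $Q_i$ costs $O(\omega(v))$, since
$$\log\binom{d(y_i)+1}{|Q_i|}\le|Q_i|\log\frac{d(y_i)}{d(v)}+|Q_i|\log\frac{2e\,d(v)}{|Q_i|}=O(\omega(v)).$$
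Naming $y_1,y_2$ costs $2\log s$ if $a(v)=2$. If $a(v)=1$, name $x$ and locate them in $N[x]$, at cost $\log s+O(\omega(v))$.

The Caro–Wei bound, applied inside $N(y)$, gives $\sum_{v\in N(y)}1/d(v)\le2$. Hence $\sum_v\omega(v)\le s+6h$, and the lemma follows. ∎

Call a clique $K$ with $|K|\ge2$ *pure* if each of its vertices has a neighbour outside $K$, and each outside vertex has at most one neighbour in $K$.

Pairwise intersecting edges of a multigraph share a vertex or are supported on a triangle. It follows that, in any root of a line graph, a pure clique is the set of all edges at one root vertex, and these edges have distinct other ends. In particular, each vertex of a line graph lies in at most two pure cliques.

**Lemma 9.** For large $s$ and $x=h/s\le(\log s)/4$,
$$\log L(s,h)=f(x)\,s\log s-2s\log(1+x)+O(s).$$
If $x\to\infty$ and $x=o(\log s)$, then at least half of these line graphs have at least $s/(x+1)^2$ pure cliques of some common size $a\sim x$.

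*Proof.* Put $j=\lfloor x\rfloor+1$.

*Lower bound.* For $i\ge2$, distribute $\nu=i^2q$ labelled vertices into an $i\times i$ array of cells of size $q$. Partition each row and each column into $q$ cliques, each containing one vertex from every cell of that row or column. There are $\nu!\,(q!)^{i^2-2i}$ choices.

Each choice gives the line graph of a simple $i$-regular bipartite graph, and has $(i-1)\nu$ edges. The chosen cliques are exactly its maximal cliques. Labelling each by its row or column recovers the choice, so each graph arises at most $(2i)^{2\nu/i}=e^{O(\nu)}$ times. Hence
$$\log L(\nu,(i-1)\nu)\ge(2-2/i)\,\nu\log\nu-2\nu\log i-O(\nu).$$
This also holds trivially for $i=1$.

Write $s=s_1+s_2$ and $h=(j-1)s_1+js_2$. Set aside $s_0$ vertices from the two groups, with $2j+1\le s_0=O(j^2)$, so that the remaining sizes are divisible by $j^2$ and $(j+1)^2$. Apply the construction with $i=j$ and $i=j+1$.

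At most $js_0\le\binom{s_0}2$ edges remain. Place them on the reserved vertices as a clique together with one vertex joined to part of it. This is a line graph, and the lower bound follows.

*Upper bound.* By Lemma 8 we may assume $x\ge20$. Choose a root $\Gamma$ with $N$ vertices, none isolated. Let $\Gamma_0$ be a maximal spanning subgraph with no cycle of length at most 4, where parallel edges count as a cycle. Let $D$ be the number of omitted edges.

The degrees $d_y$ in $\Gamma_0$ are positive and satisfy $\sum d_y=2(s-D)$ and $\sum\binom{d_y}2\le h$. Since $2-f(x)=(4j-2x)/(j(j+1))$,
$$X:=N-(2-f(x))s+\frac{4D}{j+1}\ \ge\ \sum_y\frac{(d_y-j)(d_y-j-1)}{j(j+1)}\ \ge0.\tag{10}$$

Each omitted edge joins two vertices at distance at most 3 in $\Gamma_0$. There are $O(s+h^{3/2})=s^{3/2+o(1)}$ such pairs. So the number of line graphs with given $N,D$ is at most
$$2^s\,s^{(3/2+o(1))D}\,\frac{N^{2(s-D)}}{N!}.$$
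Use $N^{2(s-D)}\le(2s/j)^{2(s-D)}e^{jN}$ and $1/N!\le e^ss^{-N}$. The logarithm of the count is then at most
$$2s\log(s/j)-\big(\tfrac12-o(1)\big)D\log s-N(\log s-j)+O(s).$$
Substituting for $N$ from (10), and using $21\le j\le(\log s)/2$, bounds this by
$$f(x)\,s\log s-2s\log(1+x)-\tfrac14(D+X)\log s+O(s).$$
Summing over $N,D$ proves the upper bound.

*Pure cliques.* Comparing with the lower bound, at least half of the graphs have $D+X=O(s/\log s)$. Under the additional hypothesis this is $o(s/j)$. By (10), $N\sim2s/j$, and all but $o(N)$ root vertices have $d_y\sim j$. In particular, only $o(N)$ are adjacent in $\Gamma_0$ to a leaf of $\Gamma_0$.

Since $\Gamma_0$ has no 4-cycle, at most $3D$ root vertices meet an omitted edge or lie on a triangle of $\Gamma$. After all these exceptions are discarded, the edges at each remaining root vertex form a pure clique. The pigeonhole principle finishes the proof. ∎

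The error $O(s)$ is too large to exclude a single exceptional vertex. For that we need a ratio estimate.

**Lemma 10.** Suppose $k\to\infty$ and $k\le k^*$, and put $\beta=2\log n/k^2$. Let $s=\Theta(n)$, $h\sim sk$, $1\le t=o(n)$ and $0\le r=o(nk)$. Then
$$\ell(s+t,h+r)\ge n^{(1-o(1))t}\,e^{(1-o(1))\beta r}\,\ell(s,h).$$

*Proof.* It suffices to show, whenever $s=\Theta(n)$ and $h\sim sk$, that
$$L(s,h+j)\ge n^{-o(1)}e^{\beta j}L(s,h)\qquad(|j|\le k^2),\tag{11}$$
$$L(s+1,h)\ge n^{2-o(1)}L(s,h).\tag{12}$$
Indeed, apply (12) $t$ times and (11) $O(1+r/k^2)$ times. The errors are uniform along the way, because the estimates hold for every such sequence $(s,h)$.

Let $N_i(G)$ be the number of pure $i$-cliques. By Lemma 9 and pigeonholing, there are $a\sim k$, numbers $\nu_{a-1},\nu_a,\nu_{a+1}\ge n^{0.9}$, and a family $\mathcal A$ of at least $n^{-o(1)}L(s,h)$ of our line graphs such that $\nu_a=\Omega(n/k^2)$ and
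$$\nu_i\le\max\{N_i(G),n^{0.9}\}\le(1+1/k)\nu_i\qquad(G\in\mathcal A,\ |i-a|\le1).$$
Every $\nu_i$ is $O(n)$.

*The switching.* Fix sizes $a_1,\dots,a_p$ and $b_1,\dots,b_q$ in $\{a-1,a,a+1\}$, with equal sums and $p,q=O(k^2)$. Assume each $\nu_{a_i}>n^{0.9}$.

In $G\in\mathcal A$, choose pure cliques of sizes $a_1,\dots,a_p$ at pairwise distance at least 3. The maximum degree is $O(\sqrt h)$, so only $n^{3/2+o(1)}$ pairs of pure cliques are closer than this. There are therefore at least $\frac12\prod\nu_{a_i}$ choices.

Order each clique, concatenate the lists, and cut the result into segments of lengths $b_1,\dots,b_q$. Delete the edges of the old cliques and make each segment a clique.

In the root, this redistributes the edge-ends at $p$ vertices among $q$ new vertices. So the result is a line graph, and the segments are pure cliques in it. Every pure clique disjoint from the list was already pure. The new graph thus has at most $(1+2/k)\nu_i$ pure $i$-cliques for $|i-a|\le1$. Together with the list, it determines $G$.

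Since $(1+2/k)^q=n^{o(1)}$, double counting gives
$$\frac{L(s,h+j)}{L(s,h)}\ge n^{-o(1)}\,\frac{\prod_ia_i!\,\nu_{a_i}}{\prod_ib_i!\,\nu_{b_i}},\qquad j=\sum_i\binom{b_i}2-\sum_i\binom{a_i}2.\tag{13}$$

Put $\lambda=(a+1)\nu_{a-1}\nu_{a+1}/(a\nu_a^2)$. We combine the following replacements within a single switching. The last two factors use $k^{O(k)}=n^{o(1)}$.

| | Old sizes | New sizes | Change in edges | Factor in (13) |
|---|---|---|---|---|
| A | $a,\ a$ | $a-1,\ a+1$ | $+1$ | $1/\lambda$ |
| A′ | $a-1,\ a+1$ | $a,\ a$ | $-1$ | $\lambda$ |
| B | $a-1$ copies of $a$ | $a$ copies of $a-1$ | $-\binom a2$ | $\ge n^{-1-o(1)}$ |
| C | $a+1$ copies of $a$ | $a$ copies of $a+1$ | $+\binom{a+1}2$ | $\ge n^{1-o(1)}$ |

Combine B with $\binom a2$ copies of A. Then $j=0$, so (13) gives $\log\lambda\ge-(1+o(1))\beta$. As $\beta=o(\log n)$, this implies $\nu_{a\pm1}\ge n^{1-o(1)}$, so A′ is available.

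Now combine C with $\binom{a+1}2$ copies of A′. Again $j=0$, and we get $\log\lambda\le-(1-o(1))\beta$. Hence $\log\lambda\sim-\beta$, and $|j|$ copies of A or A′ give (11).

Finally, join a new vertex $s+1$ to two pure $a$-cliques at distance at least 3 in a graph of $\mathcal A$. This gives $L(s+1,h+2a)\ge n^{2-o(1)}L(s,h)$. Apply (11) at $(s+1,h+2a)$ with $j=-2a$. Since $e^{2a\beta}=n^{o(1)}$, we obtain (12). ∎

## 5. Proofs of the theorems

### A bound for each term

Let $k\to\infty$ with $k\le k^*$. Put
$$\beta=\frac{2\log n}{k^2},\qquad \Theta_k=2\Big(1-\frac1k\Big)^2\log n-2\log k,\qquad E=n+\frac{n\log n}{k^3}.$$
Then $\beta\ge\log\varphi$, $\Theta_k\sim2\log n$ and $E=o(\beta nk)$.

For $1\le s\le n$ write $k'=1+h/s$ and $W=\beta s(k'-k)^2/k'$. Put $W=0$ if $s=0$. Expanding gives
$$s\Big(2-\frac2{k'}\Big)\log n-2s\log k=s\Theta_k+\beta h-W.\tag{14}$$

We always have $\log L(s,h)\le s(2-2/k')\log n+O(n)$. For $s\ge\sqrt n$ and $h/s\le(\log s)/4$ this follows from Lemma 9 and (9). Otherwise it follows from $L(s,h)\le(2s)^{2s}$.

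If $k/2\le k'\le2k$, the same sources allow us to subtract $2s\log k$. For other $k'$ we have $W/2\ge\beta sk/4\ge2s\log k$. In all cases, therefore,
$$\log L(s,h)\le s\Theta_k+\beta h-W/2+O(n).$$

Combine this with (6) and $n!/(u!\,s!)\le3^nn^t$. Each term of Proposition 7 then satisfies
$$\log T\le(n-u)\Theta_k+\beta m-c_1\Pi+O(n),\tag{15}$$
where $c_1>0$ is an absolute constant and
$$\Pi=t\log n+\beta r+(u-\sigma(g))^2+W+(\beta-\log\varphi)g.$$
All summands of $\Pi$ are nonnegative, and there are only $n^{O(1)}$ terms $T$.

### A fixed number of edges

Suppose $m/n\to\infty$ and $m\le\gamma^*n^2/2$. Take
$$k=\min\{1+m/n,\;k^*\},\qquad \Psi=(n-\sigma(m))\Theta_k+\beta m.$$

Since $\sigma$ is subadditive, $\sigma(m)-u\le|u-\sigma(g)|+\sigma(r)+\sigma(h)$. Multiplied by $\Theta_k$, the right side is at most $c_1\Pi/2+O(n)$. For its first two summands this is the AM–GM inequality. For the third, $\Theta_k\sigma(h)=O(n)$ if $h\le n\log n$, and otherwise $W\ge\beta h/4\gg\Theta_k\sigma(h)$. Thus (15) gives
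$$\log T\le\Psi-c_1\Pi/2+O(n).\tag{16}$$

We claim the lower bound
$$\log|\mathcal C(n,m)|\ge\Psi-O(E).\tag{17}$$
If $k=1+m/n$, it follows from Lemma 9, (9) and (14) with $s=n$.

Otherwise $k=k^*$ and $\beta=\log\varphi$. Take $s=\lfloor n-\sigma(m)\rfloor$. Put $h=\lfloor s(k-1)\rfloor$ if $s\ge\sqrt n$, and $h=0$ otherwise. By Lemma 9 and $s\log(n/s)\le n$, we have $\log L(s,h)\ge s\Theta_k+\beta h-O(n)$.

The other vertices support at least $\varphi^ge^{-O(n)}$ claw-free graphs with $g=m-h$ edges. For $g\le n$ a single graph suffices. For $g>n$, use co-bipartite graphs on $u=\lfloor\sigma(g)\rfloor$ vertices and apply (5), noting that $M=P/\varphi+O(u)$. This proves (17).

### Proof of Theorem 1

By (16) and (17), the terms with $\Pi>CE$ contribute $o(|\mathcal C(n,m)|)$ when $C$ is a large constant. Call the other terms *typical*. They satisfy
$$t=o(n),\qquad r=o(nk),\qquad u=\sigma(g)+O(\sqrt E),\qquad W=o(\beta nk).$$
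Because $\gamma<\gamma^*$, we have $s\ge n-\sigma(m)-o(n)=\Omega(n)$. The bound on $W$ then gives $h\sim sk$.

Lemma 10 applies to every typical term with $t\ge1$. Since $\psi<\varphi\le e^\beta$, it gives
$$T\le n^{-ct/2}\,e^{-c_2r}\cdot n!\,b(u,g)\,\ell(n-u,m-g)$$
for a constant $c_2>0$. Summing over $t\ge1$ and $r,u,g$ gives $o(|\mathcal S(n,m)|)$. So almost every graph lies in $\mathcal S(n,m)$ and has typical parameters. This proves the first assertion.

For (a), $\beta-\log\varphi=\Omega(\beta)$. Typical terms therefore also have $g=o(nk)$ and $u=o(n)$. If $t=r=0$ and $u>0$, use $b(u,g)\le\varphi^g$ and apply Lemma 10 with $(u,g)$ in place of $(t,r)$. This gives
$$T\le n^{-u/2}e^{-\Omega(g)}L(n,m).$$
These terms sum to $o(L(n,m))$, so almost every graph has no block.

For (b), $k=k^*$ and $E=O(n)$. A typical term with $t=r=0$ has $h\sim sk^*$ and $g=m-h$. Hence $u=\sigma(m)+o(n)$ and $s\sim n-\sigma(m)$, which gives the estimate for $e(G_2)$.

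Also $g\sim m-m^*$: when $m=o(n^2)$ we have $h\sim m^*$, and when $m=\Theta(n^2)$ both $h$ and $m^*$ are $o(m)$. As $g\gg n$, we conclude that $u=\sigma(g)+O(\sqrt n)\sim\sigma(m-m^*)$. ∎

### Proof of Theorem 2

If the error divided by $n$ were unbounded, it would tend to infinity along a subsequence of one of the following three kinds.

1. **$m=O(n)$.** The formula follows from Lemma 8 and the lower bound in Lemma 9.
2. **$m/n\to\infty$ and $m\le m^*/2$.** Theorem 1(a) gives $|\mathcal C(n,m)|\sim L(n,m)$, and Lemma 9 applies.
3. **$m\ge m^*/2$.** Here $E=O(n)$, so (16) and (17) give $\log|\mathcal C(n,m)|=\Psi+O(n)$.

It remains to evaluate $\Psi$ in the third case. If $m\le n(k^*-1)$, then $\sigma(m)\Theta_k=O(n)$, and (9) and (14) give the first formula. If $m\ge n(k^*-1)$, then $\beta=\log\varphi$ and
$$\Theta_k=2\log n-\sqrt{8\log\varphi\,\log n}-\log\log n+O(1),$$
which gives the second. The two formulas agree to within $O(n)$ for $n(k^*-1)\le m\le m^*$. ∎

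### Proof of Theorem 3

Take $k=\sqrt{2\log n/\beta}$. The hypotheses give $k\to\infty$ and $k\le k^*$. The probability of being claw-free is $(1-p)^{\binom n2}Z$, where
$$Z=\sum_m|\mathcal C(n,m)|\,e^{-\beta m}.$$

Line graphs with $\lfloor n(k-1)\rfloor$ edges show that $\log Z\ge n\Theta_k-O(E)$. The bound (15), which holds for every $m$, gives $\log Z\le n\Theta_k+O(n)$. For fixed $p$ we have $E=O(n)$, and the stated formula follows.

By the same two bounds, we may discard all terms except those with $u\Theta_k+\Pi=O(E)$. These have $t+u=o(n)$ and $h\sim nk$. If $t+u\ge1$, use $b(u,g)\le e^{\beta g}$ and apply Lemma 10 with $(t+u,0)$ in place of $(t,r)$. This gives
$$Te^{-\beta m}\le n^{-c(t+u)/2}\,(\psi/\varphi)^r\,L(n,h)\,e^{-\beta h}.$$
Summing over $h$, $r$, $g\le u^2$ and $t+u\ge1$ gives $o(Z)$. The remaining terms count line graphs with $(1+o(1))nk$ edges. ∎
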